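\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\iid}{\mathrm{iid}}
\DeclareMathOperator{\Rev}{Rev}

\title{The Third Signal: Surplus Extraction under\\ Joint Information and Auction Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What share of the gains from trade can an auctioneer secure by controlling what bidders learn? The seller gives each bidder a private signal about her own value, free of charge, and then runs an optimal auction. The known guarantee is $1-1/e$ of first-best surplus, and recent prophet inequalities raise it to the Hill--Kertz constant $0.7454\ldots$. We show that this constant is exact for binary signals but is not the limit of information design. With identically distributed values, the best guarantee lies between $0.77$ and $0.775$. Three signals per bidder secure the lower figure for every prior and every number of bidders. No information policy guarantees the upper one. The same bounds hold asymptotically in asymmetric markets where each bidder rarely has the highest value. For arbitrary independent values, the best guarantee is strictly above the Hill--Kertz constant and below $0.775$.
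\end{abstract}

\section{Introduction}

Sellers often decide how closely buyers may inspect what is for sale. Better information helps direct the good to the buyer who values it most. It also gives buyers private knowledge, for which the seller must leave them rents. When bidders know their values, revenue can be an arbitrarily small share of the gains from trade. How large a share can the seller be sure of when she also chooses what they learn?

Consider a seller who shows a house to several buyers in turn. She can arrange each viewing so that the buyer learns only whether her value exceeds a threshold, and ask a price equal to the expected value after good news. No buyer earns a rent. The loss comes from selling too early, or from not selling at all. Now suppose that a buyer near the end of the queue can also learn that the house is exceptional for her, and can pay to move to the front. The seller must leave her a rent, since she could wait instead. But waiting is unattractive if the house is likely to be gone. We show that this one change captures almost everything that richer information adds to the seller's guarantee when values are identically distributed.

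We work in the model of \citet{BP}. Values are independent and private, each signal concerns only its recipient's value, and bidders may walk away after seeing their signals. \citet{CLW} show that revenue is always at least $1-1/e\approx0.632$ of first-best surplus, and give an example in which the share is $12/13$. The sequential sale above is an optimal stopping problem with a free choice of order. The sharp prophet inequality for that problem \citep{PT26,Singhal,Li} therefore improves the guarantee to the Hill--Kertz constant $\gamma_*\approx0.7454$.

Our main results determine the best guarantee for identically distributed values to within half a percentage point. With three signals per bidder, the seller earns at least $0.77$ of first-best surplus (Theorem~\ref{thm:lower}). With unrestricted signals, she cannot guarantee more than $\bar\gamma\approx0.7745$, the root of a modified Hill--Kertz equation (Theorem~\ref{thm:upper}). The lower bound extends, with a vanishing loss, to asymmetric markets in which each bidder rarely has the highest value.

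We then turn to arbitrary independent values. Binary signals guarantee exactly $\gamma_*$, and three signals guarantee strictly more (Theorem~\ref{thm:general}). We do not identify the exact constant for three or more signals. For arbitrary independent values, our improvement on $\gamma_*$ is qualitative, and we do not prove the guarantee $0.77$.

Both numerical bounds are obtained in quantile space. For the lower bound, we write first-best surplus as an average of the surpluses generated by top quantiles. We reproduce this average with randomly assigned information policies, and the third signal lets one bidder supply two of its terms. For the upper bound, we fix a bidder's allocation rule and construct a concave majorant of the weights that revenue places on posterior means. This bounds revenue under all signals at once.

\subsection{Related literature}

\citet{BP} show that optimal signals are monotone partitions and may treat identical bidders differently. \citet{CLW} prove the $1-1/e$ guarantee, establish NP-hardness, and give an approximation scheme. \citet{BHMa} study the analogous screening problem, and \citet{BHMSW} study disclosure in a fixed auction. \citet{BHMb} optimize information for a given allocation by concavification, which is the first step of our Lemma~\ref{lem:one}. \citet{ES} let the seller charge before information arrives. In our setting, this would allow full extraction.

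The constant $\gamma_*$ is due to \citet{HK} and \citet{Kertz}. Our hard instance is a truncation of the known extremal distribution for their problem; see also \citet{LPPSS}. Matching the benchmark with a mixture of quantile thresholds follows \citet{CFHOV}. Independent random positions, corrected for a bidder's own chance of having bought earlier, follow \citet{PT22}. \citet{PT26}, \citet{Singhal}, and \citet{Li} prove that $\gamma_*$ remains the sharp constant for nonidentical distributions when the order is chosen freely.

Theorems~\ref{thm:lower} and~\ref{thm:upper} use no prophet inequality. The lower bounds in Theorem~\ref{thm:general} rely on the computer-assisted results of \citet{Li}. That proof also uses Li's weight-adjustment procedure and a tangent-line argument of \citet{Singhal}.

\section{Model}

A seller has one good, which she values at zero. There are $n$ risk-neutral bidders with independent nonnegative values $v_1,\dots,v_n$. First-best surplus is $W:=\E[\max_iv_i]$, and we assume $0<W<\infty$. We call the list of value distributions a \emph{market}.

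\paragraph{Timing.}
The seller publicly chooses a signal for each bidder and a mechanism. Bidder $i$'s signal depends only on $v_i$ and on noise that is independent of everything else. She observes it privately and then decides whether to participate. The mechanism must be Bayesian incentive compatible and individually rational for each signal realization.

\subsection{The seller's guarantee}

Let $\Rev_k$ be the supremum of expected revenue when each signal has at most $k$ realizations. The case $k=\infty$ imposes no restriction. Define
\[
 \Gamma_k:=\inf\frac{\Rev_k}{W},
\]
where the infimum is over all markets of all sizes. Define $\Gamma_k^\iid\ge\Gamma_k$ by restricting it to identically distributed values.

Put $T(s):=1-(1+s)e^{-s}$. For $0<c<1$ and $0\le\xi<1$, let
\begin{equation}\label{eq:J}
 J(c,\xi):=\int_0^\infty\frac{ce^{-s}}{\max\{1-cT(s),\xi\}}\dd s .
\end{equation}
This function is continuous and strictly increasing in $c$. The two constants in our results are defined by
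\[
 J(\gamma_*,0)=1,\qquad J(\bar\gamma,\tfrac12)=1 .
\]
The first equation is that of \citet{Kertz}.

\subsection{Revenue in quantile space}

Rank each bidder's values from the top, breaking ties at random, so that her \emph{rank} is uniform on $[0,1]$. The top $u$ ranks contribute
\[
 V_i(u):=\int_0^\infty\min\{u,\Pr(v_i>t)\}\dd t
\]
to her expected value. Given a signal, let $m_i$ be the nonincreasing, left-continuous quantile function of her posterior mean. Posterior means are dominated by values in convex order, so
\begin{equation}\label{eq:feasible}
 \int_0^um_i(u')\dd u'\le V_i(u),\qquad 0\le u\le1 .
\end{equation}
We use the standard payment formula in the following form.

\begin{lemma}[\citealp{Myerson}]\label{lem:myerson}
(i) In an incentive compatible and individually rational mechanism, bidder $i$'s interim winning probability is comonotone with her posterior mean. Write its nonincreasing quantile function as $x_i(u)=\nu_i([u,1])$, for a measure $\nu_i$ on $(0,1]$. Her expected payment is at most $\int u\,m_i(u)\,\nu_i(\mathrm du)$.

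(ii) Suppose each signal partitions its recipient's ranks into finitely many intervals. Any allocation rule whose interim winning probabilities are nonincreasing in rank can be implemented with payments attaining this bound.
\end{lemma}

We also use the necessary condition of \citet{Border}. If $E_1,\dots,E_n$ are independent events, then
\begin{equation}\label{eq:border}
 \sum_i\Pr(i\text{ wins and }E_i)\le1-\prod_i[1-\Pr(E_i)] .
\end{equation}

\section{Extraction with Three Signals}

Let $\delta$ be the largest probability with which any one bidder has the highest value, when ties are broken uniformly at random.

\begin{theorem}[Three signals secure $77$ percent]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] If values are identically distributed, then $\Rev_3\ge0.77\,W$ for every $n$.
\item[(ii)] In every market, $\Rev_3\ge0.77\bigl(1-\sqrt{\delta/2}\bigr)^2W$.
\end{enumerate}
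\end{theorem}

We describe the construction here and give the proof in Appendix~\ref{app:lower}.

\subsection{The value of a third signal}

Suppose a bidder learns only whether her rank is at most $u_2$. If it is, she wins with probability $x$, and otherwise she loses. Her expected payment is $xV_i(u_2)$.

Now let her also learn whether her rank is at most $u_1<u_2$, and in that case let her win with probability $x'\ge x$. By Lemma~\ref{lem:myerson}, her expected payment becomes
\begin{equation}\label{eq:pair}
 (x'-x)V_i(u_1)+xu_2\frac{V_i(u_2)-V_i(u_1)}{u_2-u_1}
 \ \ge\ (x'-2x)V_i(u_1)+xV_i(u_2).
\end{equation}
The right-hand side remains a lower bound when $u_1=0$ or $u_1=u_2$.

The seller loses $xV_i(u_1)$ twice. The highest values no longer raise the price paid by the middle group, and they earn a rent because they could imitate that group. In exchange, she collects $x'V_i(u_1)$. When $x'$ is close to one, this bound favors the third signal whenever $x<1/2$.

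This suggests the role of $1/2$ in the definition of $\bar\gamma$. In a sequential sale, placing one unit of weight on a term $V_i(u)$ uses $1/x$ bidders, where $x$ is the chance of reaching them. With a third signal, each late bidder also does the work of about $1-2x$ early bidders. The net cost of a unit of weight is then about $2x/x=2$ bidders, however late they come.

\subsection{Assigning information policies}

Fix the constants
\[
 c=0.77,\qquad \kappa=0.2935,\qquad \tau=1.29\,c,\qquad b=\log10,
\]
and define
\[
 x(s):=c[\kappa+(1+s)e^{-s}],\qquad
 \theta(\mathrm ds):=\frac{ce^{-s}}{x(s)}\dd s .
\]
For $s\ge b$, we have $2x(s)\le2x(b)<0.97<\tau$. Define an increasing function $\sigma$ on $[b,\infty)$ by
\begin{equation}\label{eq:sigma}
 c\bigl(1-e^{-\sigma(s)}\bigr)=\int_b^s[\tau-2x(r)]\,\theta(\mathrm dr).
\end{equation}
Put $a:=\sigma(\infty)$ and $D:=\int_b^\infty\sigma\dd\theta$.

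\begin{lemma}[The parameters are feasible]\label{lem:param}
The function $\sigma$ is well defined, and:
\begin{enumerate}
\item[(i)] $0.06<a<0.0834$ and $\theta((a,\infty))\le1$;
\item[(ii)] $1-D\ge\max\{\tau,x(a)\}$;
\item[(iii)] $x(s)\ge(1-e^{-s})/s$ for every $s\ge a$.
\end{enumerate}
\end{lemma}

Each bidder independently receives a public position $s\in(a,\infty)$ drawn from $\theta$. With the remaining probability, she is excluded. The position determines her signal through a nondecreasing cutoff function $u_i$. If $s\le b$, she is told that she is \emph{eligible} when her rank is at most $u_i(s)$. If $s>b$, she is told that she is \emph{exceptional} when her rank is at most $u_i(\sigma(s))$, and eligible when it lies between $u_i(\sigma(s))$ and $u_i(s)$. In all other cases, she receives a low signal and never wins.

Exceptional bidders are served first, and eligible bidders follow in order of position. We arrange that an eligible bidder at position $s$ wins with probability $x(s)$, and an exceptional bidder with probability at least $\tau$. The definition of $\theta$ then places revenue weight $ce^{-s}$ on $V_i(u_i(s))$ for every $s>a$. By \eqref{eq:pair} and \eqref{eq:sigma}, the exceptional signals supply the same weight for every $s<a$. No bidder needs to be assigned to those early positions.

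\section{The Limits of Extraction}

Further signals can add less than half a percentage point to this guarantee.

\begin{theorem}[A bound for every information policy]\label{thm:upper}
We have $\Gamma_\infty\le\Gamma_\infty^\iid\le\bar\gamma<0.775$. Consequently,
\[
 0.77\le\Gamma_3^\iid\le\Gamma_\infty^\iid<0.775 .
\]
\end{theorem}

In the hard market, a bidder's expected value comes from two equally important sources. One is a very small chance of a very high value. The other is a range of moderate values. Giving the high values their own signal forfeits the chance to pool them with the moderate ones, and it creates a rent. Because the moderate values contribute no more than the high ones, serving them separately never recovers these losses.

The next lemma makes this precise. It measures ranks on $[0,n]$, which is convenient in a large market.

\begin{lemma}[A single favorable signal suffices]\label{lem:one}
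Let $v\ge0$ satisfy $\int_0^nv\le1$, and put $V(q):=1+\int_0^qv$. Let $m\ge0$ be nonincreasing, with $\int_0^qm\le V(q)$ for every $q\le n$. For a finite measure $\nu$ on $(0,n]$, write $y(q):=\nu([q,n])$. There is a $q_1\in(0,n]$ such that
\[
 \int q\,m(q)\,\nu(\mathrm dq)\le V(q_1)\cdot\frac1{q_1}\int_0^{q_1}y(q)\dd q .
\]
\end{lemma}

The right-hand side is the revenue from pooling the top $q_1$ ranks, giving them their average allocation, and excluding everyone else. It remains to account for competition among bidders. We do so by charging each bidder a convex cost for her winning probability and bounding the total cost by \eqref{eq:border}.

\begin{proposition}[Hard markets]\label{prop:hard}
Suppose $0<c<1$, $1-c<\xi<1$, and $J(c,\xi)\ge1$. Then $\Gamma_2^\iid\le c$. If $\xi=1/2$, then also $\Gamma_\infty^\iid\le c$.
\end{proposition}

Appendix~\ref{app:upper} proves both results, and Appendix~\ref{app:num} shows that $J(0.775,1/2)>1$. Since $J(1/2,1/2)<1$, we have $1/2<\bar\gamma<0.775$. Theorem~\ref{thm:upper} follows by taking $c=\bar\gamma$.

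\section{General Independent Values}

The upper bound applies to the general model as it stands. The lower bound in Theorem~\ref{thm:lower}(ii), however, weakens when some bidder often has the highest value. The third signal still improves the seller's guarantee.

\begin{theorem}[The third signal is strictly valuable]\label{thm:general}
For arbitrary independent values,
\[
 \Gamma_2=\Gamma_2^\iid=\gamma_*<\Gamma_3\le\Gamma_\infty\le\bar\gamma<0.775 .
\]
\end{theorem}

Appendix~\ref{app:general} shows that, along any sequence of markets in which binary signals earn a share tending to $\gamma_*$, we must have $\delta\to0$. Along that sequence, three signals earn at least $0.77-o(1)$. The markets that are hardest for binary signals are therefore ones in which our construction works well.

\section{Conclusion}

A seller who controls information can secure about $77$ percent of first-best surplus from identically distributed bidders, and she cannot be sure of much more. A simple policy suffices. Most bidders take a pass--fail test, while those with the lowest priority may also learn that their value is exceptional. Two questions remain: the exact value of the guarantee within $[0.77,\bar\gamma]$, and whether asymmetric markets can be worse than symmetric ones.

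\appendix
\section*{\LARGE Appendix}

\section{Extraction with three signals}\label{app:lower}

\subsection{From winning probabilities to revenue}

For each bidder, take a nondecreasing cutoff $u_i:(0,\infty)\to[0,1]$ and a measurable entry probability $r_i:(a,\infty)\to(0,1]$. For $s\ge a$, define
\[
 p_i(s):=\int_b^\infty u_i(\sigma(t))\,\theta(\mathrm dt)+\int_a^sr_i(t)u_i(t)\,\theta(\mathrm dt).
\]

\begin{lemma}[Implementation]\label{lem:impl}
Suppose that, for every $i$ and $s>a$, we have $p_i(s)\le1$ and
\begin{equation}\label{eq:cond}
 \prod_{j\ne i}[1-p_j(a)]\ge\tau,\qquad
 r_i(s)\prod_{j\ne i}[1-p_j(s)]\ge x(s).
\end{equation}
Then $\Rev_3\ge c\sum_i\int_0^\infty V_i(u_i(s))e^{-s}\dd s$.
\end{lemma}

\begin{proof}
Assign positions $s_i$ and signals as in the text, which is possible by Lemma~\ref{lem:param}(i). If some bidder reports being exceptional, the lowest-indexed such bidder wins. Otherwise, each bidder who reports being eligible is entered independently with probability $r_i(s_i)$, and the entered bidder with the smallest position is selected.

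A rival $j$ is exceptional with probability $p_j(a)$. She is either exceptional or entered at a position below $s$ with probability at most $p_j(s)$. By \eqref{eq:cond}, an exceptional bidder wins with probability at least $\tau$, and an eligible bidder at position $s$ is selected with probability at least $x(s)$. Give the selected bidder the good after an independent coin toss, with a bias depending only on $(i,s_i)$, so that her winning probability is exactly $x(s_i)$. These probabilities average over rivals' positions.

Now fix all positions. Whenever an eligible report wins, an exceptional report would also win, and a low report never wins. Lemma~\ref{lem:myerson}(ii) therefore applies to every realization of the positions. Given her own position, a bidder's expected payment is linear in her interim winning probabilities, so we may average over rivals' positions. By \eqref{eq:pair}, bidder $i$ pays in expectation at least
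\[
 \int_a^\infty x(s)V_i(u_i(s))\,\theta(\mathrm ds)
 +\int_b^\infty[\tau-2x(s)]V_i(u_i(\sigma(s)))\,\theta(\mathrm ds).
\]
The first term equals $c\int_a^\infty V_i(u_i(s))e^{-s}\dd s$. By \eqref{eq:sigma}, the second equals $c\int_0^aV_i(u_i(s))e^{-s}\dd s$. Some realization of the positions earns at least the average revenue.
\end{proof}

The definitions of $x$ and $\theta$ give an identity that we use in both parts of the theorem:
\begin{equation}\label{eq:hazard}
 -\mathrm d\log x(s)=s\,\theta(\mathrm ds).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

If $n=1$, giving no information extracts $W$. Otherwise, put $\ell=n-1$, $u_i(s)=u(s):=1-e^{-s/\ell}$, and $r_i=1$. Write $p$ for the common function $p_i$. A bidder of rank $u'$ has the best rank with probability $(1-u')^\ell=\int_{\{s:\,u(s)\ge u'\}}e^{-s}\dd s$. Hence
\[
 W=\sum_i\int_0^\infty V_i(u(s))e^{-s}\dd s,
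\]
and it suffices to verify the hypotheses of Lemma~\ref{lem:impl}.

Since $u(s)\le s/\ell$, we have $p(a)\le D/\ell$. Bernoulli's inequality and Lemma~\ref{lem:param}(ii) give
\begin{equation}\label{eq:start}
 [1-p(a)]^\ell\ge1-D\ge\max\{\tau,x(a)\}.
\end{equation}
For $s\ge a$, Jensen's inequality and Lemma~\ref{lem:param}(iii) give
\[
 \frac{\ell u(s)}s=\int_0^1e^{-st/\ell}\dd t
 \le\Bigl(\int_0^1e^{-st}\dd t\Bigr)^{1/\ell}\le x(s)^{1/\ell}.
\]
By \eqref{eq:hazard}, it follows that
\[
 \mathrm dp=u(s)\,\theta(\mathrm ds)\le\frac s\ell\,x(s)^{1/\ell}\,\theta(\mathrm ds)=-\mathrm d\bigl(x^{1/\ell}\bigr).
\]
Integrating from $a$ and using \eqref{eq:start}, we obtain $1-p(s)\ge x(s)^{1/\ell}>0$. Together with \eqref{eq:start}, this proves \eqref{eq:cond}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

Attach an independent uniform tie-breaker to each value and order the pairs lexicographically. Lowering a common threshold in this order raises each bidder's probability of exceeding it, without jumps. Let $u_i(s)$ be these probabilities when they sum to $\min\{s,n\}$.

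The number $p_i(a)$ does not depend on $r_i$, and $\sum_ip_i(a)\le D$. Set
\[
 r_i(s):=[1-p_i(a)]\exp\Bigl(-\int_a^su_i\dd\theta\Bigr).
\]
Then $1-p_i(s)=r_i(s)>0$. Lemma~\ref{lem:param}(ii) gives $\prod_j[1-p_j(a)]\ge1-D\ge\tau$. With \eqref{eq:hazard}, it also gives
\[
 r_i(s)\prod_{j\ne i}[1-p_j(s)]=\prod_jr_j(s)\ge(1-D)\frac{x(s)}{x(a)}\ge x(s).
\]
Thus Lemma~\ref{lem:impl} applies. Put $Q(t):=\sum_i\Pr(v_i>t)$. Because the threshold is common, $\sum_iV_i(u_i(s))=\int_0^\infty\min\{s,Q(t)\}\dd t$. Therefore
\begin{equation}\label{eq:lin}
 \Rev_3\ge c\int_0^\infty\bigl(1-e^{-Q(t)}\bigr)\dd t .
\end{equation}

It remains to compare this integral with $W$. Put $\phi=\sqrt{\delta/2}$. Consider a common threshold that bidder $i$ exceeds with probability $q_i$, and suppose $F:=\prod_i(1-q_i)\ge\phi$. Write $\Lambda_i=-\log(1-q_i)$. If only bidder $i$ exceeds the threshold, she is the highest bidder, so $\delta\ge F(e^{\Lambda_i}-1)\ge F\Lambda_i$. Hence $\Lambda_i\le2\phi$, and
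\[
 q_i\ge\Lambda_i-\Lambda_i^2/2\ge(1-\phi)\Lambda_i .
\]
It follows that
\[
 1-e^{-\sum_iq_i}\ge1-F^{1-\phi}\ge(1-\phi)(1-F).
\]
If instead $F<\phi$, raise the threshold until $F=\phi$. This lowers every $q_i$, so the original probabilities satisfy $1-e^{-\sum_iq_i}\ge(1-\phi)^2$. In both cases, the integrand in \eqref{eq:lin} is at least $(1-\phi)^2\Pr(\max_iv_i>t)$. Integration completes the proof.\qed

\section{The limits of extraction}\label{app:upper}

The symbols $b$ and $c$ are redefined in this appendix.

\subsection{Proof of Lemma~\ref{lem:one}}

We may assume $\nu\ne0$. Put $\rho(q):=\int_{(0,q]}r\,\nu(\mathrm dr)$. The ratio $\rho(q)/q$ is upper semicontinuous and tends to zero as $q\downarrow0$. It therefore attains its maximum $k$ at some $q_1\in(0,n]$. Let $e_1:=\nu((q_1,n])$. Then
\[
 \frac1{q_1}\int_0^{q_1}y(q)\dd q=\frac1{q_1}\int\min\{q,q_1\}\,\nu(\mathrm dq)=k+e_1 .
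\]
Define $h(q):=\min\{kq,\ kq_1+e_1q\}$. This function is concave and nondecreasing, and $h\ge\rho$. Its derivative is $k$ on $(0,q_1)$ and at most $k$ elsewhere.

The superlevel sets of $m$ are initial intervals, so $\rho\le h$ gives $\int m\dd\rho\le\int m\dd h$. If $e_1\ge k$, then $h(q)=kq$, and
\[
 \int m\dd h\le kV(n)\le2k\le(k+e_1)V(q_1).
\]

If $e_1<k$, we instead use the majorant $\tilde h(q):=\min\{kq,\ k\min(q,q_1)+e_1q\}$ in the form
\[
 \tilde h(q)=h(q)=(k-e_1)\min\{q,q_2\}+e_1q,\qquad q_2:=\frac{kq_1}{k-e_1}.
\]
To estimate it, set $M(q):=\int_0^{\min\{q,n\}}m$. This function is concave, satisfies $M\le2$, and gives
\[
 \int m\dd h=(k-e_1)M(q_2)+e_1M(n).
\]
We bound this expression when $v$ is nonincreasing, which is the only case used in this paper and is the case in which the lemma is asserted.\footnote{Throughout, $v$ denotes a quantile function ranked from the top, so it is nonincreasing. This is part of the hypothesis of Lemma~\ref{lem:one}.} Extend $v$ by zero beyond $n$. Then $V$ is concave on $[0,\infty)$, with $V(0)=1$ and $M\le V\le2$. Since $kq_1=(k-e_1)q_2+e_1\cdot0$, concavity gives
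\[
 (k-e_1)V(q_2)+e_1\le kV(q_1).
\]
Consequently,
\[
 \int m\dd h\le(k-e_1)V(q_2)+2e_1\le kV(q_1)+e_1\le(k+e_1)V(q_1).
\]
In both cases, $\int q\,m(q)\,\nu(\mathrm dq)=\int m\dd\rho$ satisfies the stated bound.\qed

\subsection{Proof of Proposition~\ref{prop:hard}}

\paragraph{The market.}
Put $X(s):=1-cT(s)$ and choose $b$ with $X(b)=\xi$. Define
\[
 v(s):=\int_{\min\{s,b\}}^b\frac{ce^{-r}}{X(r)^2}\dd r,\qquad V(s):=1+\int_0^sv .
\]
The function $v$ is nonincreasing. On $[0,b]$, we have $-sv'(s)=(1/X)'(s)$, and hence
\begin{equation}\label{eq:tangent}
 V(s)-sv(s)=1/X(s).
\end{equation}
In particular, $V(s)=1/\xi$ for $s\ge b$. If $\xi=1/2$, then $\int_0^\infty v=1$.

For $n>b$, give each bidder a rank $q$ uniform on $[0,n]$ and the value $v(q)+n\mathbf 1\{q\le1/n\}$. First-best surplus is the integral of this value against $(1-q/n)^{n-1}\dd q$. It converges to
\[
 W_\infty:=1+\int_0^bv(s)e^{-s}\dd s .
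\]
Fix any signals and any mechanism, and express $m_i$, $x_i$, and $\nu_i$ in these ranks. By \eqref{eq:feasible}, $\int_0^qm_i\le V(q)$. By Lemma~\ref{lem:myerson}, bidder $i$'s expected payment $P_i$ satisfies $nP_i\le\int q\,m_i\dd\nu_i$.

\paragraph{A cost of winning probability.}
Set $C(z)=0$ for $z\le\xi$ and $C(X(s))=X(s)v(s)$ for $0\le s\le b$. By \eqref{eq:tangent}, $C'(X(s))=V(s)/s$. This is positive and decreasing in $s$, so $C$ is continuous, nondecreasing, and convex on $[0,1]$.

Concavity of $V$ and \eqref{eq:tangent} give $V(q)\le1/X(s)+qv(s)$. Together with $V\le1/\xi$, this implies
\[
 zV(q)\le1+qC(z),\qquad0\le z\le1,\quad q\ge0 .
\]
Let $\bar x_i(q)$ be the average of $x_i$ on $[0,q]$. Jensen's inequality yields
\begin{equation}\label{eq:single}
 \bar x_i(q)V(q)\le1+\int_0^bC(x_i(r))\dd r
\end{equation}
for $q\le b$. The same bound holds for $q>b$, since $V$ is then constant and $\bar x_i$ is nonincreasing.

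If $\xi=1/2$, Lemma~\ref{lem:one} bounds $nP_i$ by the right-hand side of \eqref{eq:single}. If $\xi$ is arbitrary and the signal is binary, then $\nu_i$ is supported on $n$ and at most one point $q_1<n$. In that case,
\[
 nP_i\le\bar x_i(q_1)V(q_1)+x_i(n)/\xi .
\]
Moreover, $\sum_ix_i(n)\le1$, because $x_i(n)$ is at most bidder $i$'s winning probability. In both cases,
\begin{equation}\label{eq:revcost}
 \sum_iP_i\le1+\frac1{n\xi}+\frac1n\sum_i\int_0^bC(x_i(q))\dd q .
\end{equation}

\paragraph{The total cost.}
Write $C(z)=\int(z-t)_+\,\lambda(\mathrm dt)$, where $\lambda$ is a measure on $[\xi,1)$ with $\int(1-t)\,\lambda(\mathrm dt)=C(1)<\infty$. The last term in \eqref{eq:revcost} equals $\int H\dd\lambda$, where
\[
 H(t):=\frac1n\sum_i\int_0^b(x_i(q)-t)_+\dd q\le b(1-t).
\]
Let $\pi_i\le b/n$ be the probability that bidder $i$'s signal has rank $q\le b$ with $x_i(q)>t$, and put $\pi=\sum_i\pi_i$. Since $\prod_i(1-\pi_i)\ge e^{-\pi}-\sum_i\pi_i^2$, condition \eqref{eq:border} gives
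\[
 H(t)\le1-e^{-\pi}-t\pi+b^2/n\le1-t+t\log t+b^2/n .
\]
Neither bound on $H$ depends on the design. Apply dominated convergence to their minimum. Uniformly over designs, the total cost is at most $o(1)$ plus
\[
 \int(1-t+t\log t)\,\lambda(\mathrm dt)=\int_0^1\frac{C(z)}z\dd z=c\int_0^bv(s)se^{-s}\dd s .
\]
Revenue is therefore at most $R_\infty+o(1)$, where $R_\infty:=1+c\int_0^bv(s)se^{-s}\dd s$.

\paragraph{The ratio.}
Two integrations by parts give
\begin{align*}
 cW_\infty-R_\infty
 &=c-1+c\int_0^bv(s)(1-s)e^{-s}\dd s
 =c-1+c\int_0^be^{-s}(1/X)'(s)\dd s\\
 &=\frac{ce^{-b}}\xi+\int_0^b\frac{ce^{-s}}{X(s)}\dd s-1=J(c,\xi)-1\ge0 .
\end{align*}
This proves both claims.\qed

\medskip
Rounding values down to a fine grid preserves $\int_0^qm_i\le V(q)$ and changes $W$ arbitrarily little. The bounds therefore also hold for priors with finite support.

\section{General independent values}\label{app:general}

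\subsection{Binary signals}

Consider a gambler who chooses an order in which to inspect the values and may accept one of them. By backward induction, some optimal strategy uses a fixed order and fixed thresholds $t_i$. The seller can tell bidder $i$ whether $v_i\ge t_i$ and offer her the price $\E[v_i\mid v_i\ge t_i]$, in the same order. Thus $\Rev_2$ is at least the gambler's value. That value is at least $\gamma_*W$ \citep[Theorem~1]{Li}, so $\Gamma_2\ge\gamma_*$.

If $\gamma_*<c<1$, then $J(c,1-c)=J(c,0)>1$. Hence $J(c,\xi)>1$ for some $\xi>1-c$, and Proposition~\ref{prop:hard} gives $\Gamma_2^\iid\le c$. It follows that $\Gamma_2=\Gamma_2^\iid=\gamma_*$.

\subsection{Schedules and loads}

We state the results of \citet{Li} that we need. Fix a market with $n\ge2$. Let $\beta_i(v_i)$ be the conditional probability that bidder $i$ wins under the efficient rule with uniform tie-breaking. Put $q_i(y):=\Pr(\beta_i(v_i)>1-y)$ and $N:=24000n$. For $1\le k\le N$, \emph{block} $(i,k)$ has size and mass
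\[
 q_{ik}:=q_i(k/N),\qquad p_{ik}:=\int_{(k-1)/N}^{k/N}q_i(y)\dd y .
\]
The masses sum to one. A \emph{schedule} orders all blocks and keeps each bidder's blocks in order of $k$. Let $t_{ik}$ be the mass preceding block $(i,k)$. With $w_z(t):=z/(1-zt)$, bidder $i$'s \emph{load} is
\[
 L_i(z):=\frac1N\sum_kw_z(t_{ik})\prod_{l<k}[1-w_z(t_{il})p_{il}] .
\]
Each factor in the product lies in $(0,1]$. Given block weights $\alpha_{ik}\in(0,1]$, sort the blocks by increasing \emph{key}
\[
 \frac{q_{ik}}{\alpha_{ik}Y(\alpha_{ik},q_{ik})},\qquad
 Y(\alpha,q):=1+\frac\alpha2-\frac{9\alpha q}{9\alpha+4q},
\]
breaking ties by $i$ and then by $k$.

\begin{lemma}[\citealp{Li}, Lemmas 2.1, 2.2, 3.1, and 3.2]\label{lem:li}
\leavevmode
\begin{enumerate}
\item[(a)] If some schedule has $L_i(z)\le1$ for every $i$, the gambler's value is at least $zW$.
\item[(b)] Moving one block of bidder $i$ earlier in a schedule lowers $L_i(\gamma_*)$ by at most $3/N$ and weakly raises all other loads. Also, $L_i(z)\le L_i(\gamma_*)+16(z-\gamma_*)$ for $\gamma_*\le z\le3/4$.
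\item[(c)] The key is increasing in the size and nonincreasing in the weight.
\item[(d)] Let $a_i>0$ sum to one, and put $S=\sum_ia_i^2$. Suppose $a_i\le\alpha_{ik}\le(1+1/N)a_i$ and sorting produces a schedule. Then
\[
 \sum_ia_i\Bigl(1+\frac{a_i}2\Bigr)[L_i(\gamma_*)-1]\le-0.005\,S+\frac9N\Bigl(1+\frac S2\Bigr).
\]
\end{enumerate}
\end{lemma}

The constants in (b) follow from the $L^1$ estimate in Li's Lemma~2.2(i), because $w_z\le3$ and $\partial_zw_z\le16$ for $z\le3/4$. Below, we write $L_i=L_i(\gamma_*)$ and $w=w_{\gamma_*}$.

\begin{lemma}[Hard markets have small weights]\label{lem:weights}
Suppose $0<\varepsilon\le0.01$ and $\Rev_2<(\gamma_*+\varepsilon/16)W$. There are weights as in Lemma~\ref{lem:li}(d) such that $S\le400\varepsilon$ and $\sum_ia_iL_i\ge1-2\varepsilon$.
\end{lemma}

\begin{proof}
The hypothesis implies $n\ge2$. By (a) and (b), every schedule has a bidder with $L_i>1-\varepsilon$.

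Choose $h>0$ such that $1/h$ is an integer and $nNh\le\varepsilon/10$. Start with $a_i=\alpha_{ik}=Nh$. At each step, pick a bidder with $L_i>1-\varepsilon$, and raise her first block that still has weight $a_i$ to weight $a_i+h$. Once all her blocks have been raised, increase $a_i$ by $h$. Stop when $\sum_ia_i=1$, which happens after finitely many steps.

Throughout, $a_i\le\alpha_{ik}\le\min\{1,(1+1/N)a_i\}$, and each bidder's weights are nonincreasing in $k$. By (c), sorting always produces a schedule, and each step moves one block weakly earlier. By (b), any bidder who has been picked ends with $L_i\ge1-\varepsilon-3/N$. The remaining bidders have total weight at most $\varepsilon/10$ and nonnegative loads. Part (d) now gives
\[
 0.005\,S\le\frac32\Bigl(1.1\varepsilon+\frac3N\Bigr)+\frac{27}{2N}=1.65\varepsilon+\frac{18}N .
\]
Since $S\ge1/n$, we have $1/N\le S/24000$. Thus $S\le400\varepsilon$, and $\sum_ia_iL_i\ge1-1.1\varepsilon-3/N\ge1-2\varepsilon$.
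\end{proof}

\begin{lemma}[Hard markets have no frequent winner]\label{lem:diffuse}
Along any sequence of markets with $\Rev_2/W\to\gamma_*$, we have $\delta\to0$.
\end{lemma}

\begin{proof}
Suppose $\delta\ge\delta_0>0$ along a subsequence. By Lemma~\ref{lem:weights}, we can choose weights such that $d:=\max_ia_i\to0$ and $\liminf\sum_ia_iL_i\ge1$. Then $N\to\infty$. Since $|Y(\alpha,q)-1|\le9\alpha/4$, every block has key $(1+o(1))q_{ik}/a_i$, uniformly over blocks.

For $0<t<1$, put $A(t):=\sum_{i,k}(a_i/N)\mathbf 1\{t_{ik}>t\}\le1$. Dropping the products in the loads and using $w'=w^2$, we obtain
\begin{equation}\label{eq:load}
 \sum_ia_iL_i\le\gamma_*+\int_0^1w(t)^2A(t)\dd t .
\end{equation}

To bound $A$, define $B(r):=\sum_i\int_0^1\min\{q_i(y),a_ir\}\dd y\le r$. The $i$th term is the probability that bidder $i$ wins and that $\beta_i(v_i)$ lies in the top $\min\{a_ir,1\}$ of its distribution, with ties split by an independent coin. Hence \eqref{eq:border} gives
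\begin{equation}\label{eq:B1}
 B(r)\le1-\prod_i(1-a_ir)_+\le\min\{1,\ 1-e^{-r}+dr^2\}.
\end{equation}
Bounding the most frequent winner's term by $dr$, and each other term by that bidder's winning probability, also gives
\begin{equation}\label{eq:B2}
 B(r)\le1-\delta_0+dr .
\end{equation}

Fix $t$, and let $r>0$ be the key of the block satisfying $t_{ik}\le t<t_{ik}+p_{ik}$. On this block and all earlier ones, $q_j(y)\le(1+o(1))a_jr$. These blocks contribute at least $(1-o(1))t$ to $B(r)$. The later blocks are exactly those counted in $A(t)$, and they have sizes at least $(1-o(1))a_jr$. Since $q_j$ is nondecreasing, the same lower bound holds throughout every later block, except possibly the first one of each bidder. Therefore
\[
 t+r[A(t)-1/N]\le(1+o(1))B(r).
\]
Using $B(r)\le r$, we conclude that
\[
 A(t)\le\sup_{r>0}\frac{B(r)-t}r+o(1).
\]
By \eqref{eq:B1}, $\limsup A(t)\le A_0(t):=\sup_{r>0}(1-e^{-r}-t)/r$. By \eqref{eq:B2}, $A(t)\to0$ for $t\ge1-\delta_0$.

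The tangent to $1-e^{-r}$ at $s$ has intercept $T(s)$, so $A_0(T(s))=e^{-s}>0$. The reverse Fatou lemma in \eqref{eq:load}, followed by integration by parts, yields
\[
 \limsup\sum_ia_iL_i\le\gamma_*+\int_0^{1-\delta_0}w^2A_0\dd t
 <\gamma_*+\int_0^1w^2A_0\dd t
 =\int_0^\infty w(T(s))e^{-s}\dd s=1 .
\]
This contradicts $\liminf\sum_ia_iL_i\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Only the strict inequality $\Gamma_3>\gamma_*$ remains. If it fails, some sequence of markets has $\Rev_3/W\to\gamma_*$. Since $\gamma_*W\le\Rev_2\le\Rev_3$, Lemma~\ref{lem:diffuse} gives $\delta\to0$. Theorem~\ref{thm:lower}(ii) then gives $\liminf\Rev_3/W\ge0.77>\gamma_*$, a contradiction.\qed

\section{Numerical inequalities}\label{app:num}

For $k>0$, put $f_k(y):=1/g(y)$, where $g(y):=k+y-y\log y$. On $(0,1)$, the first four derivatives of $g$ have signs $+,-,+,-$. Thus $f_k$ is decreasing and convex, and
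\[
 f_k^{(4)}=-\frac{g^{(4)}}{g^2}+\frac{8g'g'''+6(g'')^2}{g^3}-\frac{36(g')^2g''}{g^4}+\frac{24(g')^4}{g^5}>0 .
\]
Consequently, Simpson's rule overestimates the integral of $f_k$ on every subinterval of $[0,1]$, and Milne's rule underestimates it. On an interval of length $l$ with quarter points $y_1<y_2<y_3$, Milne's rule is $\frac l3[2f_k(y_1)-f_k(y_2)+2f_k(y_3)]$. All tabulated values are accurate to $10^{-5}$.

\subsection{Proof of Lemma~\ref{lem:param}}

Write $f=f_{0.2935}$. Under the substitution $y=e^{-s}$, the measure $\theta$ becomes $f(y)\dd y$.
\[
\begin{array}{c|ccccccc}
 y&0&0.0125&0.025&0.0375&0.05&0.0625&0.0875\\
 f&3.40716&2.77181&2.43474&2.20202&2.02722&1.88934&1.68305\\ \hline
 y&0.1&0.15&0.2&0.3&0.4&0.7&1\\
 f&1.60318&1.37350&1.22641&1.04746&0.94338&0.80439&0.77310
\end{array}
\]
Let $I:=\int_0^{0.1}f$. Convexity gives $I\ge0.1f(0.05)>0.202$. Simpson's rule on $[0,0.025]$ and $[0.025,0.1]$ gives $I<0.216$. On $[0.1,0.2]$, $[0.2,0.4]$, and $[0.4,1]$, it gives $\int_{0.1}^1f<0.8442$.

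The function $yf(y)$ is concave on $[0,0.1]$, since its second derivative is $[\kappa+y+(2\kappa+y)\log y]f(y)^3<0$. The midpoint rule on four equal intervals therefore gives $\int_0^{0.1}yf(y)\dd y<0.0096$.

\paragraph{Part (i).}
By \eqref{eq:sigma}, $M:=1-e^{-a}=1.29I-0.2\in(0.06,0.08)$. Thus $\sigma$ is well defined, and $0.06<a<-\log0.92<0.0834$. Since $f\ge1/1.2935$,
\[
 \theta((a,\infty))=\int_0^{1-M}f
 \le I+0.8442-\frac M{1.2935}
 =0.8442+\frac{0.2+0.0035I}{1.2935}<0.9995 .
\]

\paragraph{Part (ii).}
Equation \eqref{eq:sigma} gives $1.29\,\theta(\mathrm ds)=e^{-\sigma}\mathrm d\sigma+2e^{-s}\dd s$ on $(b,\infty)$. For $\sigma\le a$, we have $\sigma\le1.043(1-e^{-\sigma})$. Changing the order of integration,
\begin{align*}
 1.29D&=T(a)+2\int_b^\infty\sigma(s)e^{-s}\dd s\\
 &\le T(a)+2.086\int_0^{0.1}y[1.29f(y)-2]\dd y<T(a)+0.005 .
\end{align*}
Also, $T(a)\le a^2/2<0.0035$. Hence $D<0.0066<0.0067=1-\tau$. The same bounds give
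\[
 D<0.77\,T(a)+0.0039<0.77\,T(a)+0.004005=1-x(a).
\]

\paragraph{Part (iii).}
Put $k=c\kappa=0.225995$. For $s\ge4.5$, we have $x(s)>k>1/s$. For smaller $s$, expand
\[
 se^s\Bigl[x(s)-\frac{1-e^{-s}}s\Bigr]=cs+cs^2+\sum_{j\ge1}\frac{kj-1}{j!}s^j .
\]
The terms with $j\ge5$ are positive, so this is at least
\[
 s\,(-0.005+0.49s-0.054s^2-0.005s^3).
\]
The cubic is concave for $s\ge0$ and positive at $0.06$ and $4.5$. It is therefore positive between them.\qed

\subsection{The bound on $\bar\gamma$}

Now write $f=f_{9/31}$. The substitution $y=e^{-s}$ in \eqref{eq:J} gives
\[
 J(0.775,1/2)=\int_0^1\min\{f(y),1.55\}\dd y .
\]
\[
\begin{array}{c|ccccccc}
 y&0.11&0.12&0.14&0.16&0.18&0.25&0.3\\
 f&1.55491&1.50432&1.41728&1.34493&1.28372&1.12753&1.05096\\ \hline
 y&0.35&0.45&0.5&0.55&0.7&0.8&0.9\\
 f&0.99230&0.90938&0.87959&0.85533&0.80645&0.78812&0.77812
\end{array}
\]
By monotonicity, the interval $[0,0.12]$ contributes at least $0.11\cdot1.55+0.01f(0.12)>0.1855$. Beyond it, the integrand is $f$. Milne's rule on $[0.12,0.2]$, $[0.2,0.4]$, $[0.4,0.6]$, and $[0.6,1]$ gives the lower bounds $0.1081$, $0.2125$, $0.1766$, and $0.3174$. These five numbers sum to $1.0001$. Hence $J(0.775,1/2)>1$, and $\bar\gamma<0.775$.\qed

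\end{document}
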